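\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\def\R{\mathbb R}
\def\ind{\mathbf 1}
\def\z{\mathfrak z}
\def\av#1{\langle #1\rangle}

\begin{document}
\title{The Fefferman--Stein inequality for the Zygmund maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_\z$ be the maximal operator over rectangles in $\R^3$ of dimensions $s\times t\times st$. We show that the Fefferman--Stein inequality for $M_\z$ with arbitrary weights is false for every $p<\infty$, and we find the critical logarithmic correction. The inequality
$$\int_{\R^3}(M_\z f)^p\,w\lesssim \int_{\R^3}|f|^p\,M_{\z,L(\log L)^\alpha}w$$
holds for all weights and all $1<p<\infty$ if $\alpha>1$, and fails if $\alpha<1$. The failure extends to every diagonal dilation group that is not of product type. The uncorrected inequality also fails for lacunary directions in $\R^3$. Finally, Buckley's $A_p$ bound fails for $M_\z$ by a power of the $A_p$ constant.
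\end{abstract}
\maketitle

\section{Introduction}

\subsection*{The Zygmund maximal function}
A \emph{Zygmund rectangle} is a product of intervals $R=I\times J\times L\subset\R^3$ with $|L|=|I||J|$. The associated maximal function is
$$M_\z f(\zeta):=\sup_{R\ni\zeta}\av{|f|}_R,\qquad \av{g}_R:=\frac1{|R|}\int_Rg,$$
where $R$ runs over the Zygmund rectangles. This is the basic example of a multi-parameter maximal operator without product structure. C\'ordoba \cite{Co} proved that it is of weak type $L\log L$, like the strong maximal function in the plane.

\subsection*{Zygmund weights}
A weight is a non-negative locally integrable function. For $1<p<\infty$ put
$$[w]_{A_p^\z}:=\sup_R\,\av w_R\av{w^{1-p'}}_R^{p-1},$$
again over Zygmund rectangles. R. Fefferman \cite{F} showed that $M_\z$ is bounded on $L^p(w)$ exactly when this quantity is finite; see also \cite{FP}. In other words, the Zygmund rectangles form a \emph{Muckenhoupt basis}.

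\subsection*{Fefferman--Stein inequality}
C. Fefferman and Stein \cite{FS} proved that the Hardy--Littlewood operator $\mathcal M$ satisfies
\begin{equation}\label{e.fs}
\int(\mathcal Mf)^p\,w\lesssim_p\int|f|^p\,\mathcal Mw,\qquad 1<p<\infty,
\end{equation}
for every weight $w$. P\'erez \cite{P1,P2} extended \eqref{e.fs} to general bases under a hypothesis of $A_\infty$ type on $w$. For the strong maximal function and strong $A_\infty$ weights, the endpoint version is due to Mitsis \cite{Mi} in the plane and to Luque and Parissis \cite{LP} in all dimensions. Whether any hypothesis on $w$ is needed in several parameters is an old question, raised for the strong maximal function in \cite[p.~472]{GR}. Saito and Tanaka \cite{ST} treated arbitrary weights in the plane by applying two maximal operators to $w$.

We answer this question for the Zygmund basis. For $\alpha\ge0$ let $\Phi_\alpha(t):=t\log^\alpha(e+t)$ and
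$$M_{\z,\alpha}w(\zeta):=\sup_{R\ni\zeta}\ \inf\{t>0:\av{\Phi_\alpha(w/t)}_R\le1\}.$$
This is the $L(\log L)^\alpha$ maximal function of the basis, and $M_{\z,0}=M_\z$.

\begin{theorem}\label{t.A}
Let $1<p<\infty$. If $\alpha>1$, then for all weights $w$ and all $f$,
\begin{equation}\label{e.main}
\int_{\R^3}(M_\z f)^p\,w\lesssim_{p,\alpha}\int_{\R^3}|f|^p\,M_{\z,\alpha}w .
\end{equation}
If $0\le\alpha<1$, then \eqref{e.main} is false, and so is its restricted weak type version.
\end{theorem}

Thus \eqref{e.fs} does not hold for all weights in every Muckenhoupt basis. Since the counterexamples are characteristic functions, every endpoint estimate of the form studied in \cite{Mi,LP} also fails for $M_\z$ with arbitrary weights.

\subsection*{Other bases}
Let $V\subset\R^n$ be a linear subspace containing a vector with positive entries. The rectangles with side lengths $2^{v_1},\dots,2^{v_n}$, $v\in V$, form the basis of a group of dilations, as in Ricci and Stein \cite{RS}. We write $M_V$ and $M_{V,\alpha}$ for its maximal operators. We say that $V$ is of \emph{product type} if the coordinate functionals on $V$ are linearly independent once proportional ones are identified. In that case the rectangles are arbitrary products of anisotropic cubes.

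We also consider the directional operator on $\R^3$
$$M_\Theta f(\zeta):=\sup_{m\in\mathbb N}\ \sup_{r>0}\frac1{2r}\int_{-r}^r|f(\zeta+s\theta_m)|\,ds,\qquad\theta_m:=(2^{-m},2^m,1).$$
It is bounded on $L^p$, $p>1$, by the theorem of Nagel, Stein and Wainger \cite{NSW}.

\begin{theorem}\label{t.B}
Let $N\ge1$ be an integer.
\begin{itemize}
\item[(i)] If $V$ is not of product type, there are a set $E\subset\R^n$ with $0<|E|<\infty$ and a weight $w$ such that
$$w(\{M_V\ind_E\ge3^{-n}\})\ge\tfrac14N|E|,\qquad M_{V,\alpha}w\lesssim_\alpha N^\alpha\ \text{ on }E\quad(\alpha\ge0).$$
\item[(ii)] There are a set $E\subset\R^3$ with $0<|E|<\infty$ and a weight $w$ such that
$$w(\{M_\Theta\ind_E\ge\tfrac16\})\ge\tfrac1{16}N|E|,\qquad M_\Theta w\le16\ \text{ on }E.$$
\end{itemize}
In particular, \eqref{e.fs} fails for these operators for every $p<\infty$.
\end{theorem}

So among dilation groups only those of product type, that is, the strong maximal functions, can satisfy \eqref{e.fs} for all weights. That case is not treated here.

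\subsection*{Dependence on the $A_p$ constant}
Buckley \cite{B} showed that the Hardy--Littlewood operator has norm $O([w]_{A_p}^{1/(p-1)})$ on $L^p(w)$. Lerner \cite{L} recently proved that for the strong maximal function and $p=2$ this fails by at least a factor $\sqrt{\log[w]_{A_2}}$; see \cite{OR} for upper bounds. For $M_\z$ the loss is a power.

\begin{theorem}\label{t.C}
Let $1<p<\infty$. If $\|M_\z\|_{L^p(w)\to L^p(w)}\lesssim[w]_{A_p^\z}^\gamma$ for all $w\in A_p^\z$, then
$$\gamma\ge\frac1{p-1}\Big(1+\frac1{2p}\Big).$$
For $p=2$ this reads $\gamma\ge5/4$.
\end{theorem}

We do not determine the best exponent in Theorem \ref{t.C}, nor the case $\alpha=1$ of Theorem \ref{t.A}.

The set in Theorem \ref{t.B} comes from Carleson's counterexample \cite{Ca}, in the recursive form explained by Tao \cite{T}, which we view as a critical branching process. We place on it a weight whose averages are bounded over \emph{all} planar rectangles of large area. A further coordinate hides the rectangles of small area. Planar configurations were lifted to the Zygmund basis before by Flores, Li and Ward \cite{FLW}, who extended the failure of sparse domination found in \cite{BCOR}.

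For the positive part of Theorem \ref{t.A} we use two subgaussian martingale estimates, each of which costs a logarithm of the weight. A second pass through the argument reduces one of these logarithms to an iterated logarithm, and this gives the critical exponent.

\section{Notation}
The symbol $X\lesssim Y$ stands for $X\le CY$, with subscripts recording parameters on which $C$ depends. Points of $\R^3$ are written $\zeta=(x,y,z)$, and $I,J,L$ are intervals in the first, second and third variable. An average such as $\av f_J$ is a function of the remaining variables. The function $h_I$ equals $1$ on the left half of $I$, $-1$ on the right half and $0$ elsewhere. We write $M_1$ for the dyadic maximal operator in the first variable.

For $1<q<2$ and $g\ge0$ we set
$$D_Jg:=|\av{gh_J}_J|^{2/q}\av g_J^{1-2/q},$$
with $D_Jg:=0$ where $\av g_J=0$. We define $D_I$ and $D_L$ in the same way. For $|a|\le m$ we have $a^2m^{q-2}\lesssim_q\frac12((m+a)^q+(m-a)^q)-m^q$. Telescoping over a dyadic grid therefore gives, on each line,
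\begin{equation}\label{e.energy}
\sum_J|J|\,(D_Jg)^q\lesssim_q\int g^q\,dy .
\end{equation}
If $X$ is a rectangle in the remaining variables, H\"older's inequality gives
\begin{equation}\label{e.holder}
\big\langle|\av{gh_J}_J|\big\rangle_X^2\le\av{D_Jg}_X^q\,\av g_{X\times J}^{2-q}.
\end{equation}

\section{Some geometry of planar rectangles of fixed area}

The first lemma contains the construction behind Theorem \ref{t.B}.

\begin{lemma}\label{l.tree}
Let $N\ge1$ and $\kappa,\delta>0$. There are a rectangle $B\subset\R^2$ and sets $F\subset A\subset B$ with the following properties.
\begin{itemize}
\item[(i)] $|F|=2^{-N}|B|$ and $|A|\le4|B|/N$.
\item[(ii)] $A$ is a union of rectangles $I\times J$ with $|I|^\kappa|J|=1$, of finitely many shapes.
\item[(iii)] $\av{\ind_F}_{I\times J}\le32\cdot2^{-N}$ whenever $|I|^\kappa|J|\ge\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Number the leaves of the binary tree of depth $N$ by $0,\dots,2^N-1$ from left to right. Label each internal vertex by the first leaf of its right subtree, so that the labels are $1,\dots,2^N-1$. The path to the leaf $t$ turns right only at vertices $u\le t$, and turns left only at vertices $u>t$.

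Choose an integer $G\ge6$ with $\kappa G\ge1$ and $2^{1-\kappa G}<\delta$. For $0\le u\le2^N$ put $a_u:=G2^u$ and $b_u:=\lceil\kappa a_u\rceil$. Both sequences are strictly increasing. Let $\epsilon_m(x):=\lfloor2^{-m}x\rfloor\bmod2$, and for each internal vertex $u$ define
$$\xi_u:=\epsilon_{-a_u}(x),\qquad\eta_u:=\epsilon_{b_u}(y).$$
These are independent fair bits on $B:=[0,1)\times[0,2^{b_{2^N}})$. Call the right edge below $u$ open if $\xi_u=1$, and the left edge open if $\eta_u=1$.

Let $A$ be the set of points of $B$ for which some path from the root to a leaf is open. Let $F$ be the set of points for which there is such a path with exactly one open edge below each of its internal vertices.

Suppose that we fix some of the bits, at most one from each pair $(\xi_u,\eta_u)$. The vertices remain independent, and each has exactly one open edge below it with probability $1/2$. By induction on the depth, the conditional probability of $F$ is $2^{-N}$. Fixing one more bit at most doubles a probability. Hence
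\begin{equation}\label{e.cond}
\mathbb P(F\mid\text{fixed bits})\le2^{k-N}\quad\text{if at most $k$ pairs are completely fixed.}
\end{equation}

In particular we have shown that $|F|=2^{-N}|B|$. The probability $\pi_N$ of $A$ satisfies $\pi_0=1$ and $\pi_{N+1}=1-(1-\pi_N/2)^2=\pi_N-\pi_N^2/4$. Thus $1/\pi_{N+1}\ge1/\pi_N+1/4$, which proves (i).

The event that the path to $t$ is open depends only on $\xi_u$, $u\le t$, and $\eta_u$, $u>t$. It is therefore a union of dyadic rectangles of dimensions
\begin{equation}\label{e.leaf}
2^{-a_t}\times2^{b_{t+1}}.
\end{equation}
Since $b_{t+1}\ge\kappa a_t$, this proves (ii).

For (iii), cover $I\times J$ by four dyadic rectangles of dimensions $2^i\times2^j$, where $|I|\le2^i<2|I|$ and $|J|\le2^j<2|J|$. On each of them $\xi_u$ is constant if $i\le-a_u$, $\eta_u$ is constant if $j\le b_u$, and the other bits are independent and fair. If two pairs $u<u'$ were completely fixed, then
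$$\kappa i+j\le-\kappa a_{u'}+b_u\le1-\kappa G,$$
contrary to $|I|^\kappa|J|\ge\delta$. So \eqref{e.cond} applies with $k=1$. The four rectangles have total area at most $16|I||J|$, and (iii) follows.
\end{proof}

The weight $2^N\ind_F$ has bounded averages on rectangles of area one when $\kappa=1$, yet it gives $A$ mass at least $N|A|/4$. The next lemma shows that a loss of this order is the worst possible. We use the good-$\lambda$ inequality of Chang, Wilson and Wolff \cite{CWW}: if $X\in L^2(\R)$ has dyadic maximal function $X^*$ (the supremum of the absolute values of its dyadic averages) and dyadic square function $SX$, then
\begin{equation}\label{e.cww}
|\{X^*>2s,\ SX\le\gamma s\}|\le Ce^{-c_0/\gamma^2}|\{X^*>s\}|,\qquad s>0,\quad 0<\gamma\le\tfrac12,
\end{equation}
with absolute constants $C,c_0>0$. The splitting into two martingales running in opposite directions is in the spirit of Lyons and Zheng \cite{LZ}.

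\begin{lemma}\label{l.hyp}
Let $\mathcal T$ be the family of rectangles of one fixed area in a product of two dyadic grids, and let $M_{\mathcal T}$ be its maximal operator. Let $1<q<2$, $0\le g\in L^q(\R^2)$, $t>0$ and $\ell\ge1$. Suppose that $0\le v\le e^\ell$, and that $\av v_T\le1$ for all $T\in\mathcal T$ with $\av g_T\ge t/4$. Then
$$v(\{M_{\mathcal T}g>t\})\lesssim_q\ell\,t^{-q}\|g\|_q^q .$$
\end{lemma}

\begin{proof}
The hypothesis persists when $t$ is increased, so it suffices to treat $U:=\{t<M_{\mathcal T}g\le2t\}$. Call $T=I\times J\in\mathcal T$ \emph{active} if $t/4\le\av g_T\le2t$. Summing over active rectangles, set
\begin{gather*}
X:=\sum\av{gh_I}_T\,h_I(x)\ind_J(y),\qquad Y:=\sum\av{gh_J}_T\,\ind_I(x)h_J(y),\\
S^2:=\sum\big(\av{gh_I}_T^2+\av{gh_J}_T^2\big)\ind_T .
\end{gather*}
For fixed $y$ the function $X$ is a Haar series in $x$, and for fixed $x$ the function $Y$ is a Haar series in $y$. Both have square function at most $S$.

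For a given $I$, the intervals $J$ with $I\times J\in\mathcal T$ partition $\R$, and vice versa. The hypothesis on $v$, together with \eqref{e.holder}, Jensen's inequality and \eqref{e.energy}, therefore gives
\begin{equation}\label{e.S}
\int S^2v\le\int S^2\lesssim_qt^{2-q}\|g\|_q^q .
\end{equation}

Fix $(x,y)\in U$. Let $T_i=I_i\times J_i\in\mathcal T$ be the rectangle through this point with $|I_i|=2^{-i}$, and put
$$g_i:=\av g_{T_i},\qquad\beta_i:=\av{gh_{I_i}}_{T_i}h_{I_i}(x),\qquad\beta_i':=\av{gh_{J_i}}_{T_i}h_{J_i}(y).$$
The rectangle $T_i\cap T_{i+1}$ is one half of $T_i$ and one half of $T_{i+1}$. Hence
$$g_i+\beta_i=\av g_{T_i\cap T_{i+1}}=g_{i+1}+\beta'_{i+1}\le2g_{i+1}.$$
Choose $j$ with $g_j>t$. For almost every point, $g_i\le\av{M_1g(x,\cdot)}_{J_i}\to0$ as $i\to\infty$. So there is a first $k\ge j$ with $g_{k+1}<t/4$. The rectangles $T_j,\dots,T_k$ are active, and
$$\sum_{i=j}^k\beta_i-\sum_{i=j+1}^k\beta_i'=g_k+\beta_k-g_j<-t/2 .$$
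It follows that $X^*>t/8$ or $Y^*>t/8$, where the maximal functions are taken in $x$ and in $y$ respectively.

Apply \eqref{e.cww} and Doob's $L^2$ inequality on each line, with $s=t/16$ and $\gamma^{-2}=4+\ell/c_0$. This gives $|U\cap\{S\le\gamma s\}|\lesssim e^{-\ell}t^{-2}\int S^2$. Therefore
$$v(U)\lesssim t^{-2}\int S^2+\ell\,t^{-2}\int S^2v,$$
and \eqref{e.S} completes the proof.
\end{proof}

\section{Failure of the Fefferman--Stein inequality}

The negative part of Theorem \ref{t.A} is the case $V=\{v_1+v_2=v_3\}$ of Theorem \ref{t.B}(i), with $N\to\infty$.

\begin{proof}[Proof of Theorem \ref{t.B}(i)]
Among pairwise non-proportional coordinate functionals on $V$, choose a minimal dependent set. It has at least three elements. Since $V$ contains a positive vector, the dependence has coefficients of both signs. After relabelling, it reads
$$\sum_{i\in\mathcal P}c_iv_i=\sum_{i\in\mathcal N}c_iv_i\qquad(v\in V),$$
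where $c_i>0$, the sets $\mathcal P,\mathcal N$ are disjoint, $\{1,2\}\subset\mathcal P$ and $\mathcal N\ne\emptyset$. By minimality, every solution $(v_i)_{i\in\mathcal P\cup\mathcal N}$ of this equation extends to an element of $V$.

Put $\mathcal P':=\mathcal P\setminus\{1,2\}$ and apply Lemma \ref{l.tree} with
$$\kappa:=c_1/c_2,\qquad\delta^{c_2}:=\prod_{i\in\mathcal N}3^{-c_i}\prod_{i\in\mathcal P'}2^{-Nc_i}.$$
Each shape in part (ii) of that lemma extends to a shape in the basis whose sides with index in $\mathcal P'\cup\mathcal N$ have length $1$. Let $H$ exceed all sides of these finitely many shapes. Define
$$\widetilde F:=F\times\prod_{i\ge3}X_i,\qquad E:=A\times\prod_{i\ge3}Y_i,\qquad w:=2^N\ind_{\widetilde F}.$$
Here $X_i=[0,\frac13]$ and $Y_i=[\frac23,1]$ for $i\in\mathcal N$, $X_i=Y_i=[0,1]$ for $i\in\mathcal P'$, and $X_i=Y_i=[0,H]$ otherwise.

Every point of $\widetilde F$ lies in a rectangle of the basis in which $E$ has density $3^{-\#\mathcal N}$. Also $w(\widetilde F)=2^N|E||F|/|A|\ge N|E|/4$. This proves the first assertion.

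Now let $R$ be a rectangle of the basis that meets both $E$ and $\widetilde F$. Its sides with index in $\mathcal N$ have length at least $1/3$. If some side with index in $\mathcal P'$ is longer than $2^N$, then $\av w_R\le1$. Otherwise the first two sides satisfy $|I|^\kappa|J|\ge\delta$, and $\av w_R\le32$ by Lemma \ref{l.tree}(iii). In both cases, for $t\ge1$,
$$\av{\Phi_\alpha(w/t)}_R\le32\,t^{-1}\log^\alpha(e+2^N).$$
Thus $M_{V,\alpha}w\lesssim_\alpha N^\alpha$ on $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.B}(ii)]
Use the construction in Lemma \ref{l.tree} with $\kappa=\delta=1$, so that $b_u=a_u=G2^u$. Put $E:=A\times[2,3]$ and $w:=2^N\ind_{F\times[0,1]}$.

Let $F_t$ be the part of $F$ whose open path ends at the leaf $t$. The digits $\epsilon_{-a_t-1}(x)$ and $\epsilon_{a_{t+1}-1}(y)$ are not among the $\xi_u,\eta_u$, so both vanish on a quarter of $F_t$. Such a point lies in the lower left quarter of a rectangle \eqref{e.leaf} contained in $A$. For $m=a_t+3$ and $0\le s\le3$, the point $(x+2^{-m}s,y+2^ms)$ stays in this rectangle, because $G\ge6$. Hence $M_\Theta\ind_E(x,y,z)\ge1/6$ for $0\le z\le1$. These points have total $w$-measure $|B|/4\ge N|E|/16$.

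A segment centred in $E$ can reach the support of $w$ only if $r\ge1$. The second assertion will therefore follow from
\begin{equation}\label{e.line}
\int_0^1\ind_F(x+2^{-m}s,\,y+2^ms)\,ds\le32\cdot2^{-N}\qquad\text{for all }x,y,m.
\end{equation}

As functions of $s$, the bits $\xi_u$ and $\eta_u$ have half-periods $2^{m-a_u}$ and $2^{a_u-m}$. Call a bit \emph{slow} if its half-period is at least $1$, and \emph{fast} otherwise. The slow bits are determined by $\lfloor2^mx+s\rfloor$ and $\lfloor2^{-m}y+s\rfloor$, so they take at most four configurations on $[0,1)$. Both bits of the pair $u$ are slow only if $a_u=m$.

Two fast bits have the same period only if they are $\xi_u,\eta_{u'}$ with $a_u+a_{u'}=2m$ and $u>u'$. This happens for at most one pair $(u,u')$, and we then count $\eta_{u'}$ among the slow bits. The slow bits now take at most eight configurations and include at most two complete pairs.

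The remaining bits have distinct dyadic periods dividing $1$, and they are independent and fair on $[0,1)$. Indeed, any non-empty product of the corresponding signs changes sign under translation by its largest half-period, so it has mean zero. Summing \eqref{e.cond} with $k=2$ over the eight configurations gives \eqref{e.line}.
\end{proof}

\section{Proof of the Fefferman--Stein inequality for $\alpha>1$}

Consider the three grids $\{2^{-k}([0,1)+m+(-1)^kj/3):k,m\in\mathbb Z\}$, $j=0,1,2$. If $s$ is a power of two, every interval of length at most $s/3$ lies in an interval of length $s$ from one of them. So each Zygmund rectangle lies in a Zygmund rectangle of comparable measure from one of $27$ product grids. We fix one product grid, and write $\mathcal Z$ for its Zygmund rectangles and $M$ for their maximal operator. It suffices to prove \eqref{e.main} with $M$ on the left. The main estimate is the following.

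\begin{proposition}\label{p.key}
Let $|E|<\infty$, $\ell\ge2$ and $0\le w\le e^\ell$. Suppose that $\av w_R\le1$ for all $R\in\mathcal Z$ with $|R\cap E|>0$. Then, for $1<q<2$ and $0<\lambda<1$,
$$w(\{M\ind_E>\lambda\})\lesssim_q\ell\log(\ell/\lambda)\,\lambda^{-q}|E|.$$
\end{proposition}

Until this is proved we fix $f=\ind_E$, $q$ and $\lambda$, and allow constants to depend on $q$. Set
$$\Omega:=\{\lambda<Mf\le2\lambda\}\cap\{M_1f\le\lambda/64\}.$$
For $\tau>0$ define
$$G_\tau(\zeta):=\sum_J\sup_R\,\av{D_Jf}_R^q+\sum_L\sup_R\,\av{D_Lf}_R^q .$$
Each supremum is over those $R\in\mathcal Z$ with $\zeta\in R$ and $\av f_R\ge\tau$ whose second side is $J$, respectively whose third side is $L$. An empty supremum is zero.

The \emph{children} of $I\times J\times L\in\mathcal Z$ are the four rectangles obtained by bisecting both $J$ and $L$. They belong to $\mathcal Z$.

\begin{lemma}\label{l.local}
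Let $\tau\ge\lambda/32$, $N>0$, and let $R\in\mathcal Z$ satisfy $\av f_R\ge2\tau$. Up to a null set, $R\cap\Omega\cap\{G_\tau\le\lambda^q/N\}$ is covered by disjoint rectangles of total measure at most $e^{-cN}|R|$, where $c=2^{-15}$. Each of them is a child of some $P\in\mathcal Z$ with $\av f_P\ge\tau$.
\end{lemma}

\begin{proof}
If $P'$ is a child of $P=I\times J\times L$, then
$$\av f_{P'}-\av f_P=\pm\av{fh_J}_P\pm\av{fh_L}_P\pm\av{fh_Jh_L}_P .$$
The absolute value of this difference is at most
$$d_P:=2\big\langle|\av{fh_J}_J|\big\rangle_{I\times L}+\big\langle|\av{fh_L}_L|\big\rangle_{I\times J}.$$
By \eqref{e.holder},
$$d_P^2\le8\av f_P^{2-q}\big(\av{D_Jf}_P^q+\av{D_Lf}_P^q\big).$$

For $\zeta\in R$ let $R=R_0\supset R_1\supset\cdots$ be the successive children containing $\zeta$. Then $f_k:=\av f_{R_k}$ is a martingale on $R$, and its limit is almost everywhere at most $M_1f$. So for almost every $\zeta$ in the set under consideration there is a first $m$ with $f_m<\tau$. Each $J$ and each $L$ occurs at most once along the chain, and $Mf(\zeta)\le2\lambda$. Hence
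$$f_0-f_m>\tau,\qquad\sum_{k<m}d_{R_k}^2\le8(2\lambda)^{2-q}G_\tau(\zeta)\le16\lambda^2/N .$$

The distinct rectangles $R_m$ obtained in this way are disjoint. For $\theta>0$ the process $\exp\big(\theta(f_0-f_m)-\frac12\theta^2\sum_{k<m}d_{R_k}^2\big)$ is a supermartingale. Optional stopping with $\theta=\tau N/(16\lambda^2)$ bounds their total measure by $\exp(-\tau^2N/(32\lambda^2))|R|\le e^{-cN}|R|$.
\end{proof}

\begin{lemma}\label{l.G}
Let $\ell\ge1$ and $0\le u\le e^\ell$.
\begin{itemize}
\item[(i)] If $\av u_R\le1$ for all $R\in\mathcal Z$ with $\av f_R\ge\lambda/16$, then $\int G_{\lambda/2}\,u\lesssim\ell\lambda^{-q}|E|$.
\item[(ii)] If $\av u_R\le1$ for all $R\in\mathcal Z$ with $\av f_R>0$, then $\int G_\tau\,u\lesssim\ell|E|$ for every $\tau>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Rectangles of $\mathcal Z$ with the same second side $J$ are nested or disjoint. Each superlevel set of the term of $G_\tau$ indexed by $J$ is thus a disjoint union of rectangles with $\av f_R\ge\tau$. In both cases $\av u_R\le1$ on these rectangles. So the integral of this term against $u$ is at most its Lebesgue integral, which is $O(|J|\,\|D_Jf\|_{L^q(\R^2)}^q)$ by Doob's inequality. By \eqref{e.energy}, the sum over $J$ is $O(|E|)$.

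Now fix $L$. Let $\mathcal T$ be the family of planar grid rectangles of area $|L|$, and put $v:=\av u_L$ and $D:=D_Lf$. Let $U_s$ be the union of all $T\in\mathcal T$ with $\av D_T>s$ and $\av f_{T\times L}\ge\tau$. The term indexed by $L$ contributes
$$|L|\int_0^\infty qs^{q-1}v(U_s)\,ds .$$

In case (i), take $g:=\av f_L\ind_{U_s}$ and $t:=\lambda/4$. Then $U_s\subset\{M_{\mathcal T}g>t\}$, and $\av g_T\ge t/4$ implies $\av f_{T\times L}\ge\lambda/16$. Lemma \ref{l.hyp} gives
$$v(U_s)\lesssim\ell\lambda^{-q}|U_s|\le\ell\lambda^{-q}|\{M_{\mathcal T}D>s\}|.$$
By the strong maximal theorem, the contribution is $O(\ell\lambda^{-q}|L|\,\|D\|_q^q)$.

In case (ii), take $g:=D\ind_{\{D>s/2\}}$ and $t:=s/2$. Again $U_s\subset\{M_{\mathcal T}g>t\}$, and $\av g_T>0$ implies $\av f_{T\times L}>0$. Lemma \ref{l.hyp} with the exponent $r=(1+q)/2$ gives
$$v(U_s)\lesssim\ell s^{-r}\int_{\{D>s/2\}}D^r .$$
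Integrating in $s$, we find that the contribution is $O(\ell|L|\,\|D\|_q^q)$.

In both cases we sum over $L$ using \eqref{e.energy}.
\end{proof}

The next fact is a dyadic form of the Solyanik estimate of Hagelstein and Parissis \cite{HP}. We include its short proof.

\begin{lemma}\label{l.sol}
Let $0<\gamma<1$, and let $U\subset\R^3$ be a set of finite measure that is a union of grid rectangles $R$, each satisfying $|F\cap R|\le\gamma^3|R|$. Then $|F\cap U|\le3\gamma|U|$.
\end{lemma}

\begin{proof}
Put $U_0:=U\setminus F$. For $i=1,2,3$, form $U_i$ by adding to $U_{i-1}$ all dyadic segments in the $i$-th direction in which $U_{i-1}$ has density at least $1-\gamma$. Passing to maximal segments shows that $|U_i|\le|U_{i-1}|/(1-\gamma)$.

Let $R=I\times J\times L$ be one of the given rectangles. By Chebyshev's inequality, $R\setminus U_1\subset I\times X$ for a set $X$ with $|X|\le\gamma^2|J||L|$. Likewise $R\setminus U_2\subset I\times J\times Y$ with $|Y|\le\gamma|L|$, and so $R\subset U_3$. Thus $|U_0|\ge(1-\gamma)^3|U|$.
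\end{proof}

We can now prove a first estimate. It loses too much in both $\ell$ and $\lambda$, but its hypothesis concerns only rectangles in which $E$ has density at least $\lambda/16$.

\begin{lemma}\label{l.crude}
Let $\ell\ge1$ and $0\le u\le e^\ell$. If $\av u_R\le1$ for all $R\in\mathcal Z$ with $\av f_R\ge\lambda/16$, then $u(\Omega)\lesssim\ell^2\lambda^{-2q}|E|$.
\end{lemma}

\begin{proof}
Let $N:=3\ell/c$ and $F:=\Omega\cap\{G_{\lambda/2}\le\lambda^q/N\}$. By Lemma \ref{l.local}, $F$ has density at most $e^{-3\ell}$ in every $R\in\mathcal Z$ with $\av f_R>\lambda$. Lemma \ref{l.sol} and the strong maximal theorem give
$$u(F)\le e^\ell|F|\le3|\{Mf>\lambda\}|\lesssim\lambda^{-q}|E|.$$
By Lemma \ref{l.G}(i), $u(\Omega\setminus F)\le N\lambda^{-q}\int G_{\lambda/2}\,u\lesssim\ell^2\lambda^{-2q}|E|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.key}]
Define $N$ by $e^{cN}=(\ell/\lambda)^6$, and put $F:=\Omega\cap\{G_{\lambda/32}\le\lambda^q/N\}$. By Lemma \ref{l.G}(ii),
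$$w(\Omega\setminus F)\le N\lambda^{-q}\int G_{\lambda/32}\,w\lesssim\ell\log(\ell/\lambda)\,\lambda^{-q}|E|.$$

Let $R\in\mathcal Z$ satisfy $\av f_R\ge\lambda/16$, and apply Lemma \ref{l.local} with $\tau=\lambda/32$. Each covering rectangle is a child of a rectangle on which $w$ has average at most $1$. Hence $w(F\cap R)\le4e^{-cN}|R|$. So Lemma \ref{l.crude} applies to $u:=\frac14e^{cN}w\ind_F$, with $\ell+cN$ in place of $\ell$. Since $\ell+cN\lesssim\ell/\lambda$, it yields
$$w(F)\lesssim e^{-cN}(\ell+cN)^2\lambda^{-2q}|E|\lesssim|E|.$$

It remains to treat the set $\{M_1f>\lambda/64\}$. Keep $I$ fixed and let $J\times L$ shrink to $(y,z)$. For almost every $(y,z)$ the hypothesis then gives $\av w_I\le1$ for all grid intervals $I$ with $\av f_I>0$. Passing to maximal intervals on each line,
$$w(\{M_1f>\lambda/64\})\le|\{M_1f>\lambda/64\}|\le64|E|/\lambda .$$
This proves the required bound for $\{\lambda<Mf\le2\lambda\}$. Summing over the levels $2^j\lambda<1$, $j\ge0$, gives the proposition.
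\end{proof}

\begin{proof}[Proof of Theorem \ref{t.A} for $\alpha>1$]
Let $H$ be a measurable set. Suppose that $\ell\ge2$, $0\le u\le e^\ell$, and $\av u_R\le1$ for all $R\in\mathcal Z$ with $|R\cap H|>0$. By Proposition \ref{p.key}, the operator $f\mapsto M(f\ind_H)$ is of restricted weak type $(q,q)$ for every $q>1$, from Lebesgue measure to the measure with density $u/(\ell\log\ell)$. The constants depend only on $q$. The Stein--Weiss form of the Marcinkiewicz interpolation theorem gives
\begin{equation}\label{e.block}
\int M(f\ind_H)^p\,u\lesssim_p\ell\log\ell\int_H|f|^p,\qquad1<p<\infty .
\end{equation}

It suffices to prove \eqref{e.main} for $1<p<(1+\alpha)/2$, since $(Mf)^{pr}\le(M|f|^r)^p$ for $r\ge1$. Put $W:=M_{\z,\alpha}w$. We may assume that $w\not\equiv0$, so that $W>0$ everywhere, and that $f=0$ where $W=\infty$. Let
$$H_k:=\{2^{k-1}\le W<2^k\},\qquad f_k:=f\ind_{H_k},\qquad\omega_k:=1+|\log(2^{-k}w)|.$$
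Where $0<w<\infty$ we have $\sum_k\omega_k^{-2}\lesssim1$, so H\"older's inequality gives
\begin{equation}\label{e.sum}
(Mf)^p\le\Big(\sum_kMf_k\Big)^p\lesssim_p\sum_k\omega_k^{2(p-1)}(Mf_k)^p .
\end{equation}

Fix $k$ and write $u:=2^{-k}w$. Then $\av{\Phi_\alpha(u)}_R\le1$ for every $R\in\mathcal Z$ that meets $H_k$. For $j\ge0$ let $u_j$ be the restriction of $u$ to $\{2^j<\log u\le2^{j+1}\}$. Since $2^{j\alpha}u_j\le\Phi_\alpha(u)$, estimate \eqref{e.block} applies to $2^{j\alpha}u_j$ with $H=H_k$ and $\ell=(2+\alpha)2^j$. On the support of $u_j$ we have $\omega_k\lesssim2^j$. On $\{u\le e\}$ the function $\omega_k^{2(p-1)}u$ is bounded, and there we use the unweighted bound for $M$. Altogether,
$$\int(Mf_k)^p\,\omega_k^{2(p-1)}u\lesssim_{p,\alpha}\Big(1+\sum_{j\ge0}(j+1)2^{j(2p-1-\alpha)}\Big)\int|f_k|^p .$$
The series converges because $2p-1<\alpha$. We multiply by $2^k$, sum over $k$ and use \eqref{e.sum} to obtain
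$$\int(Mf)^pw\lesssim_{p,\alpha}\sum_k2^k\int_{H_k}|f|^p\le2\int|f|^p\,W .$$
This is \eqref{e.main}.
\end{proof}

\section{Failure of Buckley's bound}

The construction uses a planar singularity that only small Zygmund rectangles detect, and a vertical singularity that only large ones detect. Their contributions to the $A_p^\z$ constant add, while both contribute a factor to the norm. As in \cite{L}, the gain comes from a hyperbolic family of rectangles.

Fix an integer $n\ge3$, and put $K:=n^2$ and $Q:=3^{K+2}$. Let $\chi$ be the $1$-periodic extension of $\ind_{[1/3,2/3)}$. Define $P_0:=1$ and
$$P_i(x):=\prod_{j=1}^i3\chi(Q^jx),\qquad C_i:=\{P_i>0\},\qquad s:=P_n+\frac1n\sum_{i=0}^{n-1}P_i .$$
For $i\ge1$ the components of $C_i$ have length $Q^{-i}/3$. For $m>i$ we have $P_m=P_i\psi$, where $\psi\ge0$ has period $Q^{-i-1}$ and mean $1$.

\begin{lemma}\label{l.s}
The function $S(x,y):=3^{-n}s(x)s(y)$ satisfies:
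\begin{itemize}
\item[(i)] $\av S_{I\times J}\lesssim K\,S(x,y)$ whenever $(x,y)\in I\times J$;
\item[(ii)] $\av S_{I\times J}\lesssim1$ whenever $|I||J|\ge\frac12Q^{-n-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $s\le2\cdot3^n$, and the factorization above shows that
\begin{equation}\label{e.s}
\av s_I\le4\cdot3^i\qquad\text{if }|I|\ge Q^{-i},\ i\ge0 .
\end{equation}
For (ii), let $i,j\ge0$ be least with $|I|\ge Q^{-i}$ and $|J|\ge Q^{-j}$. Either one of them is $0$, or $i+j\le n+3$. In both cases $\av s_I\av s_J\lesssim3^n$.

For (i) it suffices to show that $\av s_I\lesssim n\,s(x)$ for $x\in I$. This is clear if $x\in C_n$. Let $x\in C_i\setminus C_{i+1}$ with $i<n$, so that $s(x)\ge3^i/n$. If $|I|\ge Q^{-i-3}$, use \eqref{e.s}. Otherwise $I$ misses $C_{i+2}$, whose distance from the complement of $C_{i+1}$ is at least $Q^{-i-2}/3$. Then $s\le2\cdot3^{i+1}$ on $I$.
\end{proof}

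\begin{proof}[Proof of Theorem \ref{t.C}]
Let $\delta:=Q^{-n-1}$ and $\rho(z):=1+|z|/\delta$. Define
$$\sigma:=K^{-1}\rho(z)^{-1+1/K}+\rho(z)^{-2}S(x,y),\qquad w:=\sigma^{1-p}.$$
We claim that $\av\sigma_R\lesssim K\sigma(\zeta)$ for every Zygmund rectangle $R=I\times J\times L$ and every $\zeta\in R$. The first term of $\sigma$ is an $A_1(\R)$ weight in $z$ with constant $O(K)$, so only the second needs attention. If $|L|\le\delta\rho(z)/2$, then $\rho$ is comparable to $\rho(z)$ on $L$, and we use Lemma \ref{l.s}(i). Otherwise $|I||J|=|L|>\delta/2$, and Lemma \ref{l.s}(ii) gives
$$\av{\rho^{-2}S}_R\lesssim\delta/|L|\lesssim1/\rho(z)\le K\sigma(\zeta).$$
This proves the claim, and hence $[w]_{A_p^\z}\lesssim_pK^{p-1}$.

Let $f:=3^{-n}P_n(x)P_n(y)\ind_{[0,1]^2\times[0,\delta]}$. Since $f\le4\sigma$,
$$\int f^pw\lesssim_p\int f=3^{-n}\delta .$$
For $1\le i\le n-1$ the sets
$$A_i:=\big((C_i\setminus C_{i+1})\times(C_{n-i}\setminus C_{n-i+1})\big)\cap[0,1]^2$$
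are disjoint, and each has measure $\frac49\,3^{-n}$. Let $(x,y)\in A_i$ and $\delta\le z\le2^K\delta$. Then $S(x,y)\lesssim1/K$ and $\rho(z)^{1/K}\lesssim1$, so $w\gtrsim_p(Kz/\delta)^{p-1}$.

Let $J$ be the component of $C_{n-i}$ containing $y$. Since $Q\ge9\cdot2^K$, the number $z/|J|$ lies between $Q^{-i-1}$ and $Q^{-i}/3$. So there is an interval $I\ni x$ of this length contained in $C_i\cap[0,1]$. We have $\av{P_n}_I\ge3^i/2$ and $\av{P_n}_J=3^{n-i}$. Averaging over the Zygmund rectangle $I\times J\times[0,z]$ gives $M_\z f(x,y,z)\ge\delta/(2z)$. Consequently
$$\int(M_\z f)^pw\gtrsim_pn\,3^{-n}K^{p-1}\int_\delta^{2^K\delta}\frac\delta z\,dz\gtrsim K^{p+1/2}\,3^{-n}\delta .$$
Thus the norm of $M_\z$ on $L^p(w)$ is at least a constant multiple of $K^{1+1/(2p)}$, while $[w]_{A_p^\z}\lesssim_pK^{p-1}$. Letting $n\to\infty$ completes the proof.
\end{proof}

\end{document}
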